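# The semi-infinite Shapiro lemma for complexes and for vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the semi-infinite Shapiro lemma, as an explicit isomorphism of complexes, for every closed subalgebra of a Tate Lie superalgebra and every smooth module. For Lie conformal superalgebras the isomorphism preserves all operator products. We also determine exactly when the semi-induced module of a vertex algebra is a vertex algebra, which answers a question of Voronov.

## 1. Introduction

### Known results

Let 𝔤 be a ℤ-graded Lie algebra with finite-dimensional components and a semi-infinite structure. Let 𝔥 be a graded subalgebra that contains 𝔤₀ and inherits this structure. For an 𝔥-module M in category O, Voronov [V2, Theorem 1.4] proved an isomorphism of vector spaces

$$H^{\infty/2+\bullet}(\mathfrak g,\operatorname{S\text{-}ind}M)\cong H^{\infty/2+\bullet}(\mathfrak h,M).$$

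He left open the problem that motivated it: if M is a vertex operator algebra, construct a matching vertex operator algebra structure on S-ind M. The best results known to us are the following.

* **Derived categories.** Semi-infinite cohomology is a perfect pairing between derived categories of modules over a Tate Lie algebra [D, R]. Dualizing restriction gives an abstract form of induction. This does not address operator products.
* **Particular pairs.** Induced vertex algebras are known for current algebras [FF, AG] and for embeddings of string theories [BV]. The two BRST operators were shown to be conjugate, up to a contractible factor, for N=0 ⊂ N=1 [IK], for N=1 ⊂ N=2 [OP], and for the N-extended hierarchy [BOP]. Figueroa-O'Farrill [FO] treats an affine algebra inside its N=1 extension, and compares cohomology for a class of "good" embeddings.
* **Finite dimensions.** McArthur [M] found the conjugating operator for finite-dimensional symmetric pairs and checked that it reproduces [IK]. He proposed reading off the induced action from the conjugated BRST operator. He asked whether this works for general infinite-dimensional algebras without quantum corrections.

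### What is new

We use McArthur's operator and his proposal, and prove four theorems.

* **Theorem A** is a chain-level Shapiro lemma for all Tate pairs, together with a characterization of induced modules. It answers McArthur's question affirmatively. In this generality the induced module is completed.
* **Theorem B** removes the completion for filtered algebras and recovers Voronov's theorem. It needs no grading on 𝔥 or M, no category O, no condition 𝔥₀=𝔤₀, and no compatibility of semi-infinite structures.
* **Theorem C** constructs induction of vertex algebras. The Shapiro isomorphism preserves operator products and the Batalin–Vilkovisky structure.
* **Theorem D** gives a necessary and sufficient condition for Voronov's problem, taken literally, to have a solution.

Nonlinear W-algebras are not treated.

## 2. Definitions and statements

We work over ℂ. All spaces are superspaces, commutators are supercommutators, and signs follow the Koszul rule.

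### 2.1. Tate Lie superalgebras

Let
$$\mathfrak g=\bigoplus_{a\in I_-}\mathbb Ce_a\oplus\prod_{a\in I_+}\mathbb Ce_a$$
be a Lie superalgebra with continuous bracket, and let 𝔥 be a closed subalgebra. Closed subspaces of such spaces have topological complements. We may therefore choose the homogeneous basis so that $I=I_+\sqcup I_-$ splits as $I_{\mathfrak h}\sqcup I_{\mathfrak m}$, indexing bases of 𝔥 and of a complement 𝔪. The projections are $p_{\mathfrak h}$ and $p_{\mathfrak m}$.

An even linear map ρ: 𝔤→End E is *smooth* if ξ↦ρ(ξ)v has open kernel for each v∈E. Put
$$\Omega_\rho(\xi,\xi')=[\rho(\xi),\rho(\xi')]-\rho([\xi,\xi']).$$
We call E an *α-module* if ρ is smooth and $\Omega_\rho$ is the scalar cocycle α.

Fix a *polarization*, that is, a set P⊂I differing from $I_+$ in finitely many elements. Take generators $b_a,c^a$ (a∈I) of parity opposite to $e_a$, and $\partial_i,x^i$ ($i\in I_{\mathfrak m}$) of the same parity as $e_i$. They commute except for $[b_a,c^a]=[\partial_i,x^i]=1$. They act on the Fock spaces
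$$\Lambda=\mathbb C[c^a\ (a\in P),\ b_a\ (a\notin P)],\qquad F=\mathbb C[x^i\ (i\in P),\ \partial_i\ (i\notin P)],$$
where the unlisted generators kill the vacuum 1. The *ghost number* is 1 on $c^a$ and −1 on $b_a$. The *charge* is 1 on $x^i$ and −1 on $\partial_i$.

For $u=\sum u^ae_a$ with coefficients functions of the x's and c's (see §3), put
$$\rho(u)=\sum_a u^a\rho(e_a),\qquad b(u)=\sum_{a\in I_+}u^ab_a+\sum_{a\in I_-}(-1)^{|u^a||b_a|}b_au^a .$$
Let $c=\sum c^ae_a$, $Q^{gh}=-\frac12b([c,c])$ and $Q_\rho=\rho(c)+Q^{gh}$. The standard BRST computation ([Fe], [BD, §3.8]) gives
$$Q_\rho^2=\tfrac12(\Omega_\rho+\tau_{\mathfrak g})(c,c).\tag{1}$$
Here $\tau_{\mathfrak g}$ is the Tate cocycle, which depends on $I_+$ but not on P. For a $(-\tau_{\mathfrak g})$-module E, the semi-infinite complex is $C(\mathfrak g,E)=(E\otimes\Lambda,Q_\rho)$. The same definitions apply to 𝔥.

Write $\Lambda=\Lambda_{\mathfrak h}\otimes\Lambda_{\mathfrak m}$, and define the Koszul complex
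$$K=(F\otimes\Lambda_{\mathfrak m},\delta),\qquad \delta=-\sum_{i\in I_{\mathfrak m}}c^i\partial_i .$$

If E is graded by charge, $E^\wedge$ denotes the space of formal sums $\sum_{q\ge q_0}v_q$. A *series* is a formal sum $\sum_{n\ge n_0}D_n$ of operators on E, with $D_n$ of charge n. Series act on $E^\wedge$. A *complete α-module* is a space $E^\wedge$ with a series $\rho=\sum\rho_n$ of smooth maps such that $\Omega_\rho=\alpha$. Its semi-infinite complex is $(E\otimes\Lambda)^\wedge$, and (1) holds charge by charge.

Throughout, ω is a continuous even 2-cocycle on 𝔤. The basic case is ω=0, N=ℂ.

**Theorem A.** *Let M be a $(-\omega-\tau_{\mathfrak h})$-module over 𝔥.*

1. *The space $\widehat{\operatorname{Ind}}\,M=(M\otimes F)^\wedge$ is a complete $(-\omega-\tau_{\mathfrak g})$-module over 𝔤, functorially in M. The action satisfies*
$$\rho=\sum_{n\ge-1}\rho_n,\qquad \rho_{-1}(\mathfrak h)=0,\qquad \rho_{-1}(e_i)=-\partial_i\quad(i\in I_{\mathfrak m}).\tag{2}$$
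2. *For every ω-module N over 𝔤 there is an isomorphism of complexes, natural in M and N,*
$$\Phi:\big(C(\mathfrak h,N\otimes M)\otimes K\big)^\wedge\xrightarrow{\ \sim\ }C\big(\mathfrak g,(N\otimes M\otimes F)^\wedge\big).$$
*The map u↦Φ(u⊗1) from C(𝔥,N⊗M) is a homotopy equivalence.*
3. *Conversely, let M be any superspace. Every complete $(-\omega-\tau_{\mathfrak g})$-module $(M\otimes F)^\wedge$ satisfying (2) is isomorphic to $\widehat{\operatorname{Ind}}\,M$ for some 𝔥-action on M.*

### 2.2. Filtered algebras

Call 𝔤 *filtered* if it has an exhaustive decreasing filtration by linearly compact open subspaces $\mathfrak g^{\ge p}$ (p∈ℤ) that form a base at 0 and satisfy $[\mathfrak g^{\ge p},\mathfrak g^{\ge q}]\subset\mathfrak g^{\ge p+q}$. The completion of any ℤ-graded Lie superalgebra with finite-dimensional components is filtered.

In this case choose the $e_a$ to lift a homogeneous basis of gr 𝔤 extending one of gr 𝔥. Let $d_a$ be the degree of $e_a$. The *standard polarization* is $P=\{a:d_a>0\}$.

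A module N is *bounded* if each v∈N is killed by all products $e_{a_1}\cdots e_{a_n}$ with $\sum d_{a_j}$ sufficiently large. Graded modules bounded above have this property.

**Theorem B.** *Let 𝔤 be filtered, with the standard polarization. Let 𝔥 be any closed subalgebra and M any $(-\omega-\tau_{\mathfrak h})$-module. Then Ind M=M⊗F is a smooth submodule of $\widehat{\operatorname{Ind}}\,M$. For bounded N, the map Φ restricts to an isomorphism*
$$C(\mathfrak h,N\otimes M)\otimes K\cong C(\mathfrak g,N\otimes\operatorname{Ind}M).$$
*In particular $H^{\infty/2+\bullet}(\mathfrak h,N\otimes M)\cong H^{\infty/2+\bullet}(\mathfrak g,N\otimes \operatorname{Ind}M)$. Under the hypotheses of Voronov's theorem, Ind M≅S-ind M.*

### 2.3. Vertex algebras

See [K] for background. Let $R=\bigoplus_{s=1}^{\ell}\mathbb C[T]r_s$ be a Lie conformal superalgebra, free over ℂ[T], with a subalgebra $S=\bigoplus_{s\le\ell'}\mathbb C[T]r_s$. The $r_s$ with s>ℓ′ are the *complementary generators*.

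Let 𝔤⊃𝔥 be the algebras of modes. Thus $\mathfrak g=\bigoplus_s r_s\mathbb C((t))$, with basis $r_st^n$ and $I_+=\{n\ge0\}$. The bracket is a bidifferential operator with constant coefficients. We assume that ω is the residue of such an operator.

An action of 𝔤 or 𝔥 on a vertex algebra is *inner* if $\rho(r_st^n)=(j_s)_{(n)}$ for some vectors $j_s$.

For the *vacuum polarization* $P=I_+$, the spaces F and Λ are free-field vertex algebras, generated by
$$\gamma^s(z)=\sum x^{s,n}z^n,\quad \beta_s(z)=\sum\partial_{s,n}z^{-n-1},\quad c^s(z)=\sum c^{s,n}z^n,\quad b_s(z)=\sum b_{s,n}z^{-n-1}.$$
Charge is additive under all n-th products, so these products extend to completions.

Call R *graded* if weights $\Delta_s\in\mathbb Q$ are given such that $\deg(r_st^n)=n+1-\Delta_s$ grades 𝔤. After rescaling degrees, 𝔤 is then filtered. Let $\gamma_0$ be the collection of even $\gamma^s$ with $\Delta_s=1$, and put
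$$F^\flat=\mathbb C[[\gamma_0]]\otimes_{\mathbb C[\gamma_0]}F\subset F^\wedge.$$
This is an ordinary vertex algebra, in which fields of power series are defined by Taylor expansion [MSV, §3.1]. If $\gamma_0$ is empty, then $F^\flat=F$.

**Theorem C.** *Let V be a vertex algebra with an inner 𝔥-action of cocycle $-\omega-\tau_{\mathfrak h}$. Use the vacuum polarization.*

1. *The 𝔤-action on $(V\otimes F)^\wedge$ is inner. For ω=0 and N=ℂ, the map Φ preserves the vacuum and all n-th products. It therefore induces an isomorphism of vertex algebras on cohomology.*
2. *Suppose R is graded and every even complementary generator has weight at most 1. Then the ordinary vertex algebra $V\otimes F^\flat$ has an inner 𝔤-action. For ω=0, Φ restricts to an isomorphism of differential graded vertex algebras*
$$C(\mathfrak h,V)\otimes(F^\flat\otimes\Lambda_{\mathfrak m},\delta)\cong C(\mathfrak g,V\otimes F^\flat),$$
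*and $H^{\infty/2+\bullet}(\mathfrak h,V)\cong H^{\infty/2+\bullet}(\mathfrak g,V\otimes F^\flat)$ as vertex algebras.*
3. *In part 2 with ω=0, suppose that $L=r_1\in S$ is a Virasoro element, that $L_{(0)}$ and $L_{(1)}$ act on R as T and the weight operator, and that L acts on V by a conformal vector. Then L acts on $V\otimes F^\flat$ by a conformal vector, and u↦Φ(u⊗1) commutes with $b_0=b(Lt)$. Hence the isomorphism preserves the Batalin–Vilkovisky structure of [LZ].*

Voronov's module uses the standard polarization instead. For it the answer is as follows.

**Theorem D.** *Let R be graded and ω of degree 0. Let V≠0 be as in Theorem C, graded by weights that are bounded below, with each $j_s\in V$ of weight $\Delta_s$. Let Ind V be the module of Theorem B. The following are equivalent:*

* *Ind V, possibly with reversed parity, has a vertex algebra structure for which the 𝔤-action is inner;*
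* *every even complementary generator satisfies $0\le\Delta_s<1$.*

*When they hold, Ind V is isomorphic as a 𝔤-module, up to parity, to the vertex algebra V⊗F of Theorem C(2).*

## 3. Preliminaries

**Infinite sums.** Let 𝒪 be the closure of the commutative algebra generated by the $x^i$ and $c^a$ in End(F⊗Λ), for pointwise convergence on the discrete space F⊗Λ. Let 𝔤(𝒪) consist of the formal sums $u=\sum u^ae_a$, with $u^a\in\mathcal O$, such that each vector is killed by $u^a$ for almost all $a\in I_-$. For such u, the operators ρ(u) and b(u) are defined, and
$$[b(u),c]=u.$$
The space 𝔤(𝒪) contains the even element $x=\sum x^ie_i$ and the odd elements c, $\eta=p_{\mathfrak h}c$ and $\nu=p_{\mathfrak m}c$.

Modulo the annihilator of a given vector, an element of 𝔤(𝒪) is supported on a linearly compact subspace of 𝔤. On a product of such subspaces, a continuous multilinear form has finitely many nonzero coefficients, and a continuous multilinear map to 𝔤 takes values in a linearly compact subspace.

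Hence the bracket, the projections and ω extend 𝒪-multilinearly to 𝔤(𝒪). Each coefficient is a finite sum on each vector, and all multilinear identities persist. Likewise, for smooth ρ,
$$[\rho(u),\rho(u')]=\rho([u,u'])+\Omega_\rho(u,u').$$
If the commutators of an operator D with all $x^i,c^a$ lie in 𝒪, then [D,·] is a continuous derivation of 𝒪. It satisfies the Leibniz rule for these operations. All of this extends to series.

**Lemma 1.** *Let E be a superspace. Let D be an operator on E⊗Λ of ghost number g that commutes with every $c^a$.*

1. *If g<0, then D=0.*
2. *If g=0, then D acts on the factor E only.*
3. *If g=1 and D is odd, then D=ρ(c) for a unique smooth map ρ, namely $\rho(e_a)=[b_a,D]$.*

*Proof.* (1) Let m be a monomial in the $b_a$ with a∉P. The $c^a$ with a∉P act, up to sign, as derivatives in these variables. By induction on deg m, they all kill D(v⊗m). So D(v⊗m) lies in $E\otimes\mathbb C[c^a:a\in P]$. It has negative ghost number, so it is zero. Since D commutes with the remaining $c^a$, we get D=0.

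(2) By (1), $[b_a,D]=0$. Thus D commutes with all generators. It preserves E⊗1, the common kernel of the annihilation operators, and is determined by its restriction there.

(3) By (2), $\rho(e_a)=[b_a,D]$ acts on E only. For a∈P we have $\rho(e_a)v\otimes1=b_aD(v\otimes1)$, which is zero for almost all a. So ρ extends to a smooth map. The difference D−ρ(c) commutes with all generators, so it preserves E⊗1. It has ghost number 1, so it vanishes. ∎

The proofs of (1) and (2) work for any Fock space. We will also use them for F⊗Λ, graded by charge plus ghost number. We will use them for F as well, with the $\partial_i$ in the role of the $c^a$ and minus the charge as grading.

**Lemma 2.** *The inclusion ℂ·1→K is a homotopy equivalence, with a homotopy of charge 1.*

*Proof.* The operator δ kills 1. It acts on the polynomial algebra K as the derivation with $x^i\mapsto-c^i$ for i∈P and $b_i\mapsto\pm\partial_i$ for i∉P. Let ε be the odd derivation that inverts these assignments and kills $x^i$ and $b_i$. Then [δ,ε] is the polynomial degree. In degree n>0, use the homotopy ε/n. ∎

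## 4. Proof of Theorem A

### The action

For now let $\rho_M$ be any smooth map 𝔥→End M, and write $\Omega_M=\Omega_{\rho_M}$. On M⊗F⊗Λ put
$$D=\rho_M(\eta)-\tfrac12b([\eta,\eta])+\delta .$$
By (1) for 𝔥, $D^2=\frac12(\Omega_M+\tau_{\mathfrak h})(\eta,\eta)$. The derivation d=[D,·] of 𝒪 has square zero, and
$$dx=-\nu,\qquad d\nu=0,\qquad d\eta=-\tfrac12[\eta,\eta].$$

Let $\tilde{\mathfrak g}=\mathfrak g\oplus\mathbb CZ$ be the central extension defined by ω. Using its bracket, define a series
$$\tilde\psi=e^{\operatorname{ad}x}\eta+\frac{e^{\operatorname{ad}x}-1}{\operatorname{ad}x}\,\nu=\psi+\theta Z.\tag{3}$$
Here θ is an odd series in 𝒪 of positive charge. The 𝔤-component is ψ=Ac, where
$$A=e^{\operatorname{ad}x}p_{\mathfrak h}+\frac{e^{\operatorname{ad}x}-1}{\operatorname{ad}x}\,p_{\mathfrak m}=1+(\text{positive charge}).$$

Since dx=−ν, formula (3) says that $d+\tilde\psi=e^{\operatorname{ad}x}(d+\eta)$. This is a gauge transformation, so the curvature of $\tilde\psi$ is $e^{\operatorname{ad}x}$ applied to the curvature of η. In $\tilde{\mathfrak g}(\mathcal O)$ the latter is $\frac12\omega(\eta,\eta)Z$, which is central. Taking components gives
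$$d\psi=-\tfrac12[\psi,\psi],\qquad d\theta=\tfrac12\omega(\eta,\eta)-\tfrac12\omega(\psi,\psi).\tag{4}$$

Following [M], put
$$X=b\big((\log A)c\big).$$
This is an even series of positive charge and ghost number 0. We have [X,x]=0 and [X,c]=(log A)c. Since A depends only on x, it follows that $(\operatorname{ad}X)^nc=(\log A)^nc$. Hence
$$e^Xce^{-X}=\psi .\tag{5}$$

Define
$$Q=e^{-X}(D+\theta)e^X.\tag{6}$$
By (4) and (5),
$$[Q,c]=e^{-X}(d\psi)e^X=-\tfrac12[c,c]=[Q^{gh},c].$$
Apply Lemma 1(3) to each charge component of $Q-Q^{gh}$. We obtain $Q=Q_\rho$, where ρ is a series of smooth maps 𝔤→End(M⊗F), natural in M.

The lowest component of Q is δ, which gives (2). The charge 0 component is $(D-\delta)+[\delta,X_1]$. Therefore
$$\rho_0(\xi)=\rho_M(\xi)+\rho_F(\xi)\qquad(\xi\in\mathfrak h),\tag{7}$$
where $\rho_F$ acts on F and does not depend on $\rho_M$.

Finally, $(D+\theta)^2=D^2+d\theta$. Squaring (6) and using (1), (4) and (5), we find
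$$(\Omega_\rho+\tau_{\mathfrak g}+\omega)(c,c)=e^{-X}\,(\Omega_M+\tau_{\mathfrak h}+\omega)(\eta,\eta)\,e^X.\tag{8}$$
If M is a $(-\omega-\tau_{\mathfrak h})$-module, the right side vanishes. Taking double commutators with the $b_a$ gives $\Omega_\rho=-\omega-\tau_{\mathfrak g}$. This proves part 1.

### The isomorphism

Regard N as a $\tilde{\mathfrak g}$-module on which Z acts as 1. The differential of C(𝔥,N⊗M)⊗K is $D+\rho_N(\eta)$. Since $[\rho_N(x),D]=\rho_N(\nu)$, formula (3) gives
$$e^{\rho_N(x)}\big(D+\rho_N(\eta)\big)e^{-\rho_N(x)}=D+\theta+\rho_N(\psi).$$
By (5) and (6), conjugation by $e^{-X}$ takes the right side to $Q+\rho_N(c)$. This is the differential of the complex for 𝔤. So
$$\Phi=e^{-X}e^{\rho_N(x)}$$
is the required isomorphism. The homotopy of Lemma 2 is homogeneous in charge and therefore extends to the completion. This proves part 2.

### The converse

Let ρ′ be the given action. For ξ∈𝔥, the vanishing of the charge −1 part of $\Omega_{\rho'}(\xi,e_i)$ determines $[\rho'_0(\xi),\partial_i]$. By (8) with $\rho_M=0$, the commutator $[\rho_F(\xi),\partial_i]$ has the same value. By Lemma 1(2), the difference $\rho_M(\xi):=\rho_0'(\xi)-\rho_F(\xi)$ acts on M only.

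Construct ρ from this $\rho_M$. By (7), $\rho_0=\rho_0'$ on 𝔥. So the charge 0 parts of $\Omega_\rho$ and $\Omega_{\rho'}$ agree on 𝔥×𝔥. The charge 0 part of (8) now gives $\Omega_M=-\omega-\tau_{\mathfrak h}$. Thus ρ is an induced action.

Suppose ρ and ρ′ agree in charges below n, where n≥0. Put $\sigma=\rho'_n-\rho_n$. The charge n−1 part of $\Omega_\rho=\Omega_{\rho'}$ reads
$$[\rho_{-1}(\xi),\sigma(\xi')]+[\sigma(\xi),\rho_{-1}(\xi')]=0.\tag{9}$$
So σ(𝔥) commutes with all $\partial_i$. It vanishes by Lemma 1(1) if n>0, and by construction if n=0.

We claim there is an even operator Y of charge n+1 with $[\partial_i,Y]=\sigma(e_i)$ for all $i\in I_{\mathfrak m}$. On $M\otimes\mathbb C[x^i:i\in P]$, define Y by induction on degree, solving
$$\partial_i(Yv)=Y\partial_iv+\sigma(e_i)v\qquad(i\in P).$$
By (9), the right sides are the components of a closed one-form. By smoothness, only finitely many are nonzero. The polynomial Poincaré lemma gives a solution.

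By (9) again, the operators $(u,v)\mapsto(\partial_iu-\sigma(e_i)v,\ \partial_iv)$ commute with one another. The map v↦(Yv,v) intertwines $\partial_i$ with these operators for i∈P. Since M⊗F is freely generated by $M\otimes\mathbb C[x^i:i\in P]$ over the remaining $\partial_i$, the map extends to an intertwiner for all i. This proves the claim.

Now $e^Y\rho e^{-Y}$ agrees with ρ′ in charges up to n. The product of the successive conjugations converges in charge. This proves part 3. ∎

## 5. Proof of Theorem B

### Convergence

It suffices to show that each of $e^{\pm X}$, θ and $e^{\pm\rho_N(x)}$ has only finitely many nonzero components on any given vector. Then Q and $\Phi^{\pm1}$ preserve the uncompleted spaces, and Lemma 1(3) shows that the action on M⊗F is smooth.

Fix w∈F and λ∈Λ. The $x^i$ with $d_i\le0$ act on F as derivatives. So there is a constant C such that a monomial $x^{i_1}\cdots x^{i_n}$ not killing w has at most C such factors, each with $d_i\ge-C$. All other factors have $d_i\ge1$. With C′=C+C², we obtain
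$$x^{i_1}\cdots x^{i_n}w\ne0\quad\Longrightarrow\quad d_{i_1}+\dots+d_{i_n}\ge n-C'.\tag{10}$$

Grade Λ by $\deg b_a=d_a=-\deg c^a$. It is concentrated in degrees at most 0. The projections preserve the filtration of 𝔤, and $\operatorname{ad}e_i$ shifts it by $d_i$. So the coefficient of $x^{i_1}\cdots x^{i_n}$ in X raises degrees in Λ by at least $\sum d_{i_j}$. The same then holds for $e^{\pm X}$. By (10), the charge n component of $e^{\pm X}$ kills w⊗λ for large n.

For $e^{\pm\rho_N(x)}$, the assertion follows directly from (10) and boundedness of N.

The charge n component of θ is
$$\tfrac1{n!}\,\omega\big(x,(\operatorname{ad}x)^{n-1}\eta\big)+\tfrac1{(n+1)!}\,\omega\big(x,(\operatorname{ad}x)^{n-1}\nu\big).$$
On w⊗λ it involves only values of ω on $\mathfrak g^{\ge-C}\times\mathfrak g^{\ge n-C''}$, for a constant C″. By continuity of ω, these vanish for large n.

### Comparison with Voronov's module

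In Voronov's setting, replace 𝔤 by its completion and choose a homogeneous basis. His semi-infinite structure trivializes the Tate cocycle: his differential is $Q_{\rho+\chi}$ for a fixed linear functional χ, and similarly for 𝔥. These shifts identify ordinary modules with (−τ)-modules, and we take ω=0. For M in category O, the module Ind M is graded and bounded above, with finite-dimensional components.

Write Sinv for his functor of semi-invariants. His universal semijective bimodule US is graded and bounded above, hence bounded. Form tensor products using its left action. We use three results from [V2].

* **(a)** $\operatorname{Sinv}_{\mathfrak g}(US\otimes E)\cong E$ as 𝔤-modules, where 𝔤 acts on the left side through the right action on US [V2, (1.9)].
* **(b)** $\operatorname{Sinv}_{\mathfrak h}(N\otimes M)\cong\operatorname{Sinv}_{\mathfrak g}(N\otimes\operatorname{S\text{-}ind}M)$, naturally in N [V2, proof of Theorem 1.4].
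* **(c)** Semi-invariants compute $H^{\infty/2+0}$ for modules that are injective over the positive part and projective over the nonpositive part. This applies to US⊗Ind M over 𝔤 and to US⊗M over 𝔥 ([V1]; [V2, §§1.6–1.7]).

Our isomorphism is natural in N, so for N=US it commutes with the right action. We get isomorphisms of 𝔤-modules
$$\begin{aligned}\operatorname{Ind}M&\cong H^{\infty/2+0}(\mathfrak g,US\otimes\operatorname{Ind}M)\cong H^{\infty/2+0}(\mathfrak h,US\otimes M)\\&\cong\operatorname{Sinv}_{\mathfrak g}(US\otimes\operatorname{S\text{-}ind}M)\cong\operatorname{S\text{-}ind}M.\qquad∎\end{aligned}$$

**Remark.** Voronov handles a nontrivial cocycle κ by passing to the central extension 𝔤⊕ℂZ. If Z acts on M by a scalar k, this gives the same module as our construction with ω=−kκ.

To see this, mark the operators for the extension with a prime, and let $b_Z,c^Z$ be the extra ghosts. Both X′−X and $D'-D-kc^Z$ are multiples of $b_Z$ not involving $c^Z$. By (5),
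$$e^{-X'}c^Ze^{X'}=c^Z-e^{-X}\theta_\kappa e^X,$$
where $\theta_\kappa$ is defined by (3) for κ. So $Q'-Q-kc^Z$ is also a multiple of $b_Z$ not involving $c^Z$, and the two actions agree.

## 6. Proof of Theorem C

Put W=V⊗F⊗Λ.

### Part 1

We have $x=\sum\gamma^s(t)r_s$ and $c=\sum c^s(t)r_s$. Any u obtained from these by brackets and projections has the form $\sum u^s(t)r_s$, where the $u^s$ are differential polynomials in the γ's and c's with constant coefficients. The ordering in b(u) is the usual normal ordering, so
$$b(u)=\sum_s\pm\operatorname{Res}_z:\!b_s(z)u^s(z)\!:.$$
Hence every component of X is the zero mode of a vector in W. The same holds for $Q^{gh}$, for the components of θ, and for D, since the 𝔥-action is inner. Write $D+\theta=(q_0)_{(0)}$ with $q_0\in W^\wedge$.

Zero modes kill the vacuum and satisfy
$$[u_{(0)},w_{(n)}]=(u_{(0)}w)_{(n)}.\tag{11}$$
So $e^{-X}$ preserves the vacuum and all products, and $Q=q_{(0)}$ for $q=e^{-X}q_0$. By (11) again,
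$$\rho(r_st^n)=[b_{s,n},Q-Q^{gh}]=(j_s)_{(n)},\qquad j_s=\pm(Q-Q^{gh})b_s.\tag{12}$$
Since ρ does not act on Λ, the vector $j_s=\rho(r_st^{-1})1$ lies in $(V\otimes F)^\wedge$. So the action is inner.

For ω=0 and N=ℂ we have $\Phi=e^{-X}$. The map u↦u⊗1 also preserves all products. This proves part 1.

### Part 2

Give $\beta_s,b_s$ weight $\Delta_s$, and give $\gamma^s,c^s$ weight $1-\Delta_s$. Then X preserves weight and ghost number. Call a monomial of F⊗Λ *first order* if it has at most one factor of the form $T^k\beta_s$ or $T^kb_s$.

*Up to powers of the variables $\gamma_0$, there are finitely many first order monomials of given weight and ghost number.* Indeed, the number of factors of types β, b and c is bounded. The other factors are variables $T^k\gamma^s$. Apart from $\gamma_0$, the even ones have positive weight by hypothesis. Only finitely many odd ones have nonpositive weight, and each occurs at most once. Finally, only finitely many variables have weight below a given bound.

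Each component of X is the zero mode of a first order vector. By Wick's theorem it preserves the span of the first order monomials: a zeroth product has at least one contraction, and each contraction removes a factor of type β or b.

Consequently $e^{\pm X}$ sends $\beta_s,b_s,c^s$ into $W^\flat=V\otimes F^\flat\otimes\Lambda$. It fixes V, the $\gamma^s$ and $\mathbb C[[\gamma_0]]$. These elements together generate $W^\flat$, so $e^{\pm X}$ are automorphisms of $W^\flat$.

The vector defining θ is first order and has ghost number 1. It involves finitely many weights, because ω is a finite sum of homogeneous terms. Hence $q_0$, q and the $j_s$ all lie in $W^\flat$.

The homotopy of Lemma 2 preserves $F^\flat\otimes\Lambda_{\mathfrak m}$, since ε kills $\gamma_0$. This proves part 2.

### Part 3

Let ξ=L or ξ=Lt. Let Θ be, respectively, the translation operator or the weight operator of $W^\flat$. We have
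$$[L,r_st^n]=-n\,r_st^{n-1},\qquad [Lt,r_st^n]=(\Delta_s-n-1)\,r_st^n .$$
Therefore ad ξ preserves 𝔥 and 𝔪, and [Θ,y]=−[ξ,y] for y=x and y=c.

Put B=b(ξ+[ξ,x]). Since [ξ,x] is 𝔪-valued,
$$[B,\psi]=A(\xi+[\xi,x])=e^{\operatorname{ad}x}\xi-(e^{\operatorname{ad}x}-1)\xi=\xi .$$
By (5), $e^{-X}Be^X-b(\xi)$ commutes with c. It has ghost number −1, so Lemma 1(1) gives
$$e^{-X}Be^X=b(\xi).\tag{13}$$

Let U=[D,B]. The Jacobi identity gives
$$[U,x]=-[B,\nu]=-[\xi,x],\qquad [U,\nu]=d[\xi,x]=-[\xi,\nu],\qquad [U,\eta]=-[\xi,\eta].$$
Moreover $U-\rho_V(\xi)$ acts on F⊗Λ only, with charge and ghost number 0. By hypothesis $\rho_V(\xi)=\Theta$ on V. By Lemma 1(2), U−Θ is a scalar.

Each nonzero term of b(ξ) and of b([ξ,x]) contains an annihilation operator, so both kill the vacuum. So do D and Θ. Hence the scalar is zero and U=Θ.

Since Θ commutes with X, (13) gives [Q,b(ξ)]=Θ. The same argument on Λ alone gives $[Q^{gh},b(\xi)]=\Theta$ on Λ. Subtracting, ρ(ξ)=Θ on $V\otimes F^\flat$.

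Thus $(j_1)_{(0)}$ is translation and $(j_1)_{(1)}$ is the weight operator. Since Q preserves weight, $j_1$ has weight 2 by (12). Its modes satisfy the Witt relations up to scalars. By weight, a scalar term can occur only in $(j_1)_{(3)}j_1$. So $j_1$ is a conformal vector.

Finally, b([ξ,x]) kills the vacuum of K. So (13) gives
$$b(\xi)\Phi(u\otimes1)=\Phi(b(\xi)u\otimes1).$$
The Batalin–Vilkovisky structure of [LZ] is defined by the (−1)-st product and $b_0$, and both are preserved. ∎

## 7. Proof of Theorem D

Write $F_{st},\Lambda_{st}$ for the Fock spaces with the standard polarization $\{n>\Delta_s-1\}$, and F, Λ for those with the vacuum polarization.

**Sufficiency.** By Theorem C(2), the $j_s$ lie in V⊗F. The space $V\otimes F_{st}\otimes\Lambda_{st}$ is a W-module. On it, X, D, θ and $Q^{gh}$ are the zero modes of the same vectors as in §6. Since (11) holds in every module, so does (12). Thus 𝔤 acts on Ind V by the modes of the $j_s$.

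If $0\le\Delta_s<1$, the conditions $n>\Delta_s-1$ and n≥0 coincide. So on $I_{\mathfrak m}$ the two polarizations differ only in finitely many odd indices. For one odd pair $(x^i,\partial_i)$, the two Fock modules are isomorphic up to parity. Hence $F_{st}\cong F$ as F-modules, and Ind V≅V⊗F as 𝔤-modules, up to parity.

**Necessity.** Suppose Ind V is a vertex algebra with vacuum |0⟩ and inner 𝔤-action. Let $r_s$ be an even complementary generator, and put $J(z)=\sum\rho(r_st^n)z^{-n-1}$. By (2), the lowest charge component of J(z) is $-\beta_s(z)$.

Suppose $\Delta_s\ge1$. Then $\partial_{s,0}$ acts on $F_{st}$ as multiplication by an even variable, so it is injective. Looking at lowest charge components shows that $\rho(r_st^0)$ is injective. But a zero mode kills |0⟩, a contradiction.

Suppose $\Delta_s<0$. Then $\rho(r_st^{-1})$ strictly lowers weight. Weights in Ind V are bounded below, so $\rho(r_st^{-1})^n|0\rangle=0$ for some n. The field of this vector is the n-fold normally ordered power of J(z), which must therefore vanish. Its charge −n component is $(-\beta_s(z))^n$. On v⊗1 with v≠0, this component gives
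$$v\otimes\Big(-\sum_{k\le\Delta_s-1}\partial_{s,k}z^{-k-1}\Big)^n\ne0,$$
a contradiction. ∎

## 8. Examples

1. **Superconformal algebras.** Suppose all even generators of R other than the Virasoro element L have weight at most 1. This holds for the N-extended algebras $K_N$, the small N=4 algebra and $CK_6$. Then all of Theorem C applies to every subalgebra S containing L with R/S free.
2. **Current algebras.** Taking all weights equal to 1, Theorem C(2) applies to every pair of finite-dimensional Lie superalgebras. For a simple Lie algebra and its negative Borel subalgebra, we may instead take $\Delta(e_\alpha)=1-\operatorname{ht}(\alpha)/h$, where h is the Coxeter number. The complementary weights then lie in (0,1), so the condition of Theorem D holds. This is the setting of the Wakimoto realization.
3. **A negative case.** Let R be abelian, with one even generator of weight 3/2, and let S=0 and V=ℂ. After doubling degrees, all hypotheses of Voronov's theorem hold. By Theorem D, S-ind V has no vertex algebra structure with inner action. So the change of polarization in Theorem C cannot be avoided in general.
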